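\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Nat}{\mathsf{Nat}}
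\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Stage}{\mathsf{Stage}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\co}{\colon}

\begin{document}

\title[Incompleteness for weak factorisation systems]{Martin-L\"of type theory is incomplete \\ for its homotopy-theoretic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a sentence of intensional Martin-L\"of type theory which holds in every model arising from a weak factorisation system on a category with finite limits, but whose negation is consistent. The models in question include those given by type-theoretic algebraic weak factorisation systems and by Quillen model categories. The sentence says that composition of functions is associative in Stasheff's sense to every finite order, and each of its numerical instances is derivable. We also give a consistent finite extension of univalent type theory with no non-trivial model of this kind, and we construct the family of semisimplicial types in every such model, using no infinite limits or colimits.
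\end{abstract}

\maketitle

\section*{Introduction}

\noindent{\bf Context and motivation.}
Awodey and Warren~\cite{AW} interpreted identity types using weak factorisation systems (wfs's for short), and their work suggested that intensional Martin-L\"of type theory is an internal language for suitable Quillen model categories. Such a claim has two halves. The first is soundness, which is by now well understood. Strict models can be obtained from suitable model categories by the left adjoint splitting~\cite{LW}, and from type-theoretic algebraic weak factorisation systems (awfs's) by the right adjoint splitting, as shown by Gambino and Larrea~\cite{GL}.

The second half is completeness: is a type that is inhabited in all of these models inhabited in the type theory? Gambino and Garner~\cite{GG} proved that the syntactic category carries a wfs, and this has been read as a completeness theorem for the homotopical semantics~\cite{Awodey}. Their theorem, however, provides no finite limits beyond pullbacks of display maps, whereas model categories, even in Quillen's original sense, have all finite limits. For categories with countable coproducts one cannot hope for completeness, for reasons that go back to G\"odel. With finite limits alone these reasons disappear, since the models then form a first-order axiomatisable class.

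We show that completeness fails nevertheless, for a homotopy-theoretic reason. Equalisers allow us to form an object of all structures satisfying given judgemental equations. The factorisation replaces this object by a type, and recursion on the natural numbers iterates operations on that type. In this way the models solve infinite coherence problems which the syntax cannot solve.

The $\infty$-categorical form of the internal language problem has recently been settled positively by Maruyama~\cite{Maruyama} and Petrowitsch~\cite{Petrowitsch}. Our results are consistent with theirs, since the extra strength that we find comes from strict equalisers, which are invisible in the $\infty$-category.

\smallskip

\noindent{\bf Main results.}
We use the term \emph{wfs-model} for a model whose category of contexts has finite limits and whose display maps are the right factors of a factorisation with the usual lifting property (Definition~\ref{def:wfs}). Our main result, Theorem~\ref{thm:main}, gives a closed type $\Theta = \Pi_{n:\Nat}\,\Theta(n)$, built from $\Pi$, $\Sigma$, $\Id$, the natural numbers and one universe, such that
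\begin{itemize}
\item $\Theta(n)$ is derivable for every numeral $n$,
\item $\Theta$ is inhabited in every wfs-model,
\item $\neg\Theta$ is consistent, even with a cumulative hierarchy of universes.
\end{itemize}
The type $\Theta(n)$ asserts that certain monoids of endofunctions admit the first $n$ stages of the Dold--Lashof construction~\cite{DL}, whose existence is Stasheff's criterion for higher associativity~\cite{Stasheff}. Thus Martin-L\"of type theory does not prove that composition of functions is coherently associative, although composition is judgementally associative.

The phenomenon survives univalence if a judgemental equation may be postulated. Theorem~\ref{thm:univalent} gives an extension of univalent type theory by a type, a judgementally associative multiplication and one axiom, which is consistent but has no non-trivial wfs-model.

The principle behind the validity of $\Theta$ also has a positive application. Theorem~\ref{thm:sst} constructs the family of truncated semisimplicial types, indexed by the internal natural numbers, in every wfs-model with two universes. In two-level type theory this is done by assuming an axiom on the strict natural numbers, for example that they coincide with the fibrant ones~\cite{ACK,ACKS}; see~\cite{Altenkirch,Cayley} for recent work on the problem. Here no strict natural numbers need exist.

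The consistency proofs start from the classical fact that the $p$-local sphere $S^5_{(p)}$ is homotopy associative to every order below $p$, but not to order $p$ when $p \equiv 5 \pmod 6$~\cite{Adams,Stasheff}. For a non-standard prime $p$, we turn it into a strictly associative monoid in a model of univalent type theory. We then realise this monoid as a monoid of endofunctions in a weighted version of von Glehn's polynomial model~\cite{vG}. These arguments take place in ZFC with a proper class of inaccessible cardinals.

\smallskip

\noindent{\bf Outline of the paper.}
Section~\ref{sec:wfs} defines wfs-models and proves the iteration principle. In Section~\ref{sec:towers} we define $\Theta$ and show that it is valid. Section~\ref{sec:obstruction} contains the algebraic topology. Sections~\ref{sec:nonstandard} and~\ref{sec:poly} construct two models, which we use in Section~\ref{sec:main} to prove incompleteness. Appendix~\ref{sec:universes} constructs the universes.

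\section{Models from weak factorisation systems} \label{sec:wfs}

Let $\TT$ be intensional Martin-L\"of type theory with $\Pi$-types, $\Sigma$-types and a unit type, all with their $\eta$-rules, together with an empty type, binary sums, $\Id$-types, natural numbers $\Nat$, and universes $\U_0, \U_1, \ldots$ \`a la Tarski. Each universe is closed under the type formers and belongs to the next one, and there are lifting maps $\U_i \to \U_{i+1}$ commuting judgementally with decoding and with the type formers. We write $\U$ for $\U_0$, leave decoding implicit, and write $\equiv$ for judgemental equality and $\tr$ for transport. A \emph{model} is a category with families, or equivalently a full split comprehension category, with strictly stable choices of this structure. Its \emph{display maps} are the projections $\Gamma.A \to \Gamma$.

\begin{definition} \label{def:wfs}
A \emph{wfs-model} is a model of $\TT$, or of a fragment of $\TT$ with a finite non-zero number of universes, whose category of contexts satisfies the following conditions.
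\begin{enumerate}
\item[(W1)] It has finite limits.
\item[(W2)] Every map $Z \to \Delta$ factors as a map $j \co Z \to \Delta.\bar Z$ followed by a display map, where $j$ has the left lifting property with respect to all display maps.
\end{enumerate}
\end{definition}

\begin{example}
Let $(L,R)$ be a type-theoretic awfs on a category with finite limits. The display maps of the model constructed from it in~\cite{GL} are the maps admitting an $R$-map structure, so the factorisation of the awfs gives (W2). Hence this is a wfs-model whenever it has natural numbers and a universe. The same applies to any model whose display maps are, up to isomorphism, the fibrations of a Quillen model category, as in~\cite{AK,LW}. Note that Definition~\ref{def:wfs} requires no functoriality and no colimits.
\end{example}

In the next lemma, the point is that $Z \to \Delta$ need not be a display map.

\begin{lemma}[Iteration principle] \label{lem:iteration}
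In a wfs-model, let $W$ be a type over $\Delta$ and $R$ a type over $\Delta.W.W$. Let $Z \to \Delta$ be a map with a section $z_0$ and an endomorphism $s$ over~$\Delta$. Suppose given terms $w : W$ and $r : R(w, w[s])$ in context $Z$. Then there are terms
\[
f : \Nat \to W, \qquad e : \Pi_{n : \Nat}\, R(f(n), f(n+1))
\]
in context $\Delta$ such that $f(n) \equiv w[s^n z_0]$ for every numeral $n$.
\end{lemma}

\begin{proof}
Take $j \co Z \to \Delta.\bar Z$ as in (W2). By the lifting property, for every type $T$ over $\Delta.\bar Z$, every term of $T[j]$ is the restriction of a term of $T$. We thus obtain an endomorphism $\bar s$ of $\Delta.\bar Z$ over $\Delta$ with $\bar s j = j s$, and a term $\bar w : W$ with $\bar w[j] \equiv w$. The type $R(\bar w, \bar w[\bar s])$ restricts along $j$ to $R(w,w[s])$, so it has a term $\bar r$. Define $z : \Nat \to \bar Z$ by recursion, with $z(0) \equiv j z_0$ and $z(n+1) \equiv \bar s(z(n))$. Put $f(n) = \bar w(z(n))$ and $e(n) = \bar r(z(n))$. For a numeral $n$ we have $z(n) \equiv j s^n z_0$, which gives the last claim.
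\end{proof}

As a first application we consider semisimplicial types. Let $\Inc(k,l)$ be the type of pairs consisting of a function $f : \mathsf{Fin}(k) \to \mathsf{Fin}(l)$ and a term of $\Pi_{x,y}(x<y \to fx<fy)$. Composition of such pairs is judgementally associative. Following the recursion used in two-level type theory~\cite{ACK}, we define for each numeral $n$ a type $S_n : \U_1$, types $D_n(X,k) : \U$ for $X : S_n$ and $k : \Nat$, and maps $g^* : D_n(X,l) \to D_n(X,k)$ for $g : \Inc(k,l)$. We put $S_0 = 1$ and $D_0(X,k) = 1$, and
\begin{equation} \label{eq:sst}
\begin{aligned}
S_{n+1} &= \Sigma_{X : S_n} \big(D_n(X,n+1) \to \U\big), \\
D_{n+1}((X,Y),k) &= \Sigma_{x : D_n(X,k)}\, \Pi_{f : \Inc(n+1,k)}\, Y(f^*x), \\
g^*(x,y) &= (g^*x, \lambda f.\, y(g \circ f)).
\end{aligned}
\end{equation}
The last line is well typed because $f^*g^*x \equiv (g \circ f)^*x$, and this equation passes from one stage to the next. In the presence of function extensionality, $S_n$ is the usual type of semisimplicial types with simplices of dimension less than $n$.

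\begin{theorem} \label{thm:sst}
Every wfs-model with two universes has closed terms
\[
S : \Nat \to \U_1, \qquad D : \Pi_{n:\Nat}\,(S(n) \to \Nat \to \U)
\]
whose values at each numeral $n$ are $S_n$ and $D_n$, and a closed term of
\[
\Pi_{n : \Nat}\, \Id\big(S(n+1),\, \Sigma_{X : S(n)}(D(n,X,n+1) \to \U)\big).
\]
\end{theorem}

\begin{proof}
Let $W$ be the type of tuples $(n,S,D,(-)^*)$ of the above form, with $n:\Nat$ and with no equations. Let $Z$ be the subobject of the context $1.W$ which equalises the two terms obtained by abstracting $f^*g^*x$ and $(g \circ f)^*x$ over all their other variables. The initial stage is a global element of $Z$, and \eqref{eq:sst} defines an endomorphism of $Z$. Apply Lemma~\ref{lem:iteration}, taking $R(w,w')$ to be the product of $\Id(n',n+1)$ and $\Id(S', \Sigma_{X:S}(D(X,n+1) \to \U))$. The first component of $f(n)$ is propositionally equal to $n$ by induction.
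\end{proof}

\section{Stasheff towers} \label{sec:towers}

In this section we define the sentence $\Theta$. For a topological group $M$, the Dold--Lashof construction produces fibrations $E_n \to P_n$ with fibre $M$, starting from $M \to *$, where $P_{n+1}$ is the mapping cone of $E_n \to P_n$. At each step one has to extend an action of $M$ from $E_n$ to $E_{n+1}$. Since $\TT$ has no pushouts, we describe instead the mapping spaces $B = A^{P_n}$ and $X = A^{E_n}$ into an arbitrary type $A$.

Fix, in some context, types $M, A : \U$ and a binary operation on $M$, written as juxtaposition. Let $\Stage$ be the type of tuples consisting of types $B, X : \U$, functions
\[
c : A \to B, \qquad q : B \to X, \qquad (-)\cdot(-) : M \to X \to X,
\]
and a term $h : \Pi_{m : M}\Pi_{b : B}\, \Id(qb, m \cdot qb)$. The \emph{initial stage} $w_0$ is given by
\[
B = A, \quad X = (M \to A), \quad ca = a, \quad qa = \lambda l.\,a, \quad m \cdot x = \lambda l.\,x(lm), \quad h(m,a) = \refl.
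\]
For a stage $w$ and $x : X$, we put
\[
F(x) = \Sigma_{a : A}\, \Id(qca, x), \qquad G(x) = \Pi_{m : M}\, F(m \cdot x).
\]
Each $u : F(qb)$ determines a term $\bar u = \lambda m.\, \tr(h(m,b),u)$ of $G(qb)$.

\begin{definition} \label{def:next}
For $w : \Stage$, let $\Ext(w)$ be the type of pairs $(\alpha,\beta)$, where
\begin{align*}
\alpha &: \Pi_{m:M} \Pi_{x:X} \big(G(x) \to G(m \cdot x)\big), \\
\beta &: \Pi_{m:M}\Pi_{b:B}\Pi_{u : F(qb)}\, \Id\big(\tr(h(m,b), \bar u),\, \alpha(m,qb,\bar u)\big).
\end{align*}
The stage $\nxt(w,(\alpha,\beta))$ is given by $B' = \Sigma_{b:B} F(qb)$, $X' = \Sigma_{x:X}G(x)$ and
\[
c'a = (ca,(a,\refl)), \qquad q'(b,u) = (qb, \bar u), \qquad m \cdot (x,g) = (m \cdot x, \alpha(m,x,g)),
\]
with $h'(m,(b,u))$ the path in $X'$ determined by the pair $(h(m,b), \beta(m,b,u))$.
\end{definition}

The operation which turns a pair of paths into a path in a $\Sigma$-type is defined by path induction, so it takes $(\refl,\refl)$ to $\refl$ judgementally. We write $i<n$ for $\Sigma_{l:\Nat}\,\Id(i+l+1,n)$, and $R(w,w')$ for $\Sigma_{d : \Ext(w)}\, \Id(\nxt(w,d),w')$.

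\begin{definition}
For $n : \Nat$, the type of \emph{Stasheff towers of length $n$} is
\[
\Tow_n(M,A) = \Sigma_{w : \Nat \to \Stage}\; \Id(w(0),w_0) \times \Pi_{i:\Nat}\big(i<n \to R(w(i),w(i+1))\big).
\]
\end{definition}

\begin{proposition} \label{prop:valid}
Suppose that the operation on $M$ is judgementally associative.
\begin{enumerate}
\item For each numeral $n$, the rules of $\TT$ give a term of $\Tow_n(M,A)$.
\item In a wfs-model, there is a term of $\Pi_{n:\Nat}\Tow_n(M,A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a tuple $(B,X,c,q,\cdot)$ \emph{strict} if
\begin{equation} \label{eq:strict}
m \cdot (m' \cdot x) \equiv (mm') \cdot x, \qquad m \cdot qb \equiv qb
\end{equation}
for variables $m,m',x,b$. We regard a strict tuple as a stage by taking $h(m,b) = \refl$. By associativity, $w_0$ is of this form. For a strict tuple we have $\bar u \equiv \lambda l.\,u$, and we put
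\[
\alpha(m,x,g) = \lambda l.\, g(lm), \qquad \beta(m,b,u) = \refl .
\]
The first is well typed because $g(lm)$ has type $F((lm)\cdot x) \equiv F(l \cdot (m \cdot x))$. The second is well typed because both endpoints are $\lambda l.\,u$. In the next stage $h'$ is again $\refl$, and
\begin{gather*}
m \cdot (m' \cdot (x,g)) \equiv \big((mm') \cdot x,\, \lambda l.\,g((lm)m')\big) \equiv (mm') \cdot (x,g), \\
m \cdot q'(b,u) \equiv (qb, \lambda l.\,u) \equiv q'(b,u).
\end{gather*}
So the next stage is again a strict tuple. We obtain stages $w_0, w_1, \ldots$ with terms of $R(w_i,w_{i+1})$, and (1) follows by a finite case analysis on $i$.

For (2), let $\Delta$ be the ambient context and $W'$ the type of tuples $(B,X,c,q,\cdot)$. After abstraction over the variables, \eqref{eq:strict} consists of two equations between terms in context $\Delta.W'$. Let $Z \to \Delta.W'$ be their joint equaliser. Maps into $Z$ over $\Delta$ are exactly strict tuples. Hence $w_0$ gives a section of $Z \to \Delta$. The construction above, applied to the generic strict tuple $w$ in context $Z$, gives an endomorphism $s$ of $Z$ and a term of $R(w,w[s])$. Now apply Lemma~\ref{lem:iteration} with $W = \Stage$.
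\end{proof}

A sentence cannot quantify over judgementally associative operations, but composition of functions supplies enough of them. For $Y : \U$ and $Q : (Y \to Y) \to \U$, let
\[
\End(Y,Q) = \Sigma_{f : Y \to Y}\, \Pi_{g : Y \to Y}\big(Q(g) \to Q(f \circ g)\big).
\]
The operation $(f,\phi)(f',\phi') = (f \circ f',\, \lambda g\,u.\, \phi(f' \circ g, \phi'(g,u)))$ is judgementally associative by the $\beta$-rules.

\begin{definition} \label{def:theta}
We define $\Theta = \Pi_{n:\Nat}\,\Theta(n)$, where
\[
\Theta(n) = \Pi_{Y : \U}\, \Pi_{Q : (Y \to Y) \to \U}\, \Pi_{A : \U}\, \Tow_n(\End(Y,Q),A).
\]
\end{definition}

\section{Obstructions to Stasheff towers} \label{sec:obstruction}

We now isolate the homotopy-invariant content of a Stasheff tower and show that it can be obstructed. Let $\cD$ be a locally Cartesian closed $\infty$-category with objects $A$, $M$ and a map $\mu \co M \times M \to M$. For $X \in \cD$, we write $\cst(X)$ for the constant map $X \to X^M$, regarded as an object of the arrow $\infty$-category $\cD^{\to}$.

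\begin{definition} \label{def:oostage}
A \emph{stage} in $\cD$ consists of maps $q \co B \to X$ and $t \co A \to X$, and a map $\sigma \co q \to \cst(X)$ in $\cD^\to$ whose domain component $B \to X$ is homotopic to $q$. The \emph{initial stage} has $q = t = \cst(A)$, with $\sigma$ obtained by applying $A^{(-)}$ to the square
\[
\xymatrix@R=1.4pc{ M \times M \ar[r]^-{\mu} \ar[d]_{\pr_1} & M \ar[d] \\ M \ar[r] & 1 \rlap{.} }
\]
A stage $(q',t',\sigma')$ is a \emph{successor} of $(q,t,\sigma)$ if there is a pullback square in $\cD^\to$
\begin{equation} \label{eq:pullback}
\begin{gathered}
\xymatrix@R=1.4pc{ q' \ar[r] \ar[d]_{\pi} & \cst(A) \ar[d]^{\cst(t)} \\ q \ar[r]_-{\sigma} & \cst(X) }
\end{gathered}
\end{equation}
such that, writing $\pi_1 \co X' \to X$ for the codomain component of $\pi$,
\begin{equation} \label{eq:compat}
\cst(\pi_1) \circ \sigma' \simeq \sigma \circ \pi, \qquad \pi_1 \circ t' \simeq t.
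\end{equation}
A \emph{tower of length $n$} is a sequence of $n+1$ stages, starting with the initial one, in which each is a successor of the one before.
\end{definition}

To recover spaces from a tower, we take $A$ to be generic. Let $\cK$ be the $\infty$-category of functors from pointed countable homotopy types to spaces, and let $A \in \cK$ be the functor forgetting the base point. We identify spaces with constant functors. For a countable space $E$, the exponential $A^E$ is corepresented by $E_+$. If $E$ and $E'$ are countable and connected, the Yoneda lemma therefore gives
\[
\Map(A^{E'},A^E) \simeq \Map_*(E_+,E'_+) \simeq \Map(E,E') \sqcup \{0\}.
\]
Any composite with a zero map is zero. Thus $E \mapsto A^E$ is a contravariant equivalence from countable connected spaces to the subcategory of $\cK$ formed by the objects $A^E$ and the non-zero maps. It takes pushouts to pullbacks in $\cK$, and $(-) \times M$ to $(-)^M$ for countable connected $M$. We refer to it as \emph{duality}.

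The cohomological part of the next proof is the classical argument of~\cite{Stasheff}.

\begin{proposition} \label{prop:obstruction}
Let $p \equiv 5 \pmod 6$ be a prime and let $(M,\mu)$ be an H-space of the homotopy type of $S^5_{(p)}$. Then there is no tower of length $p$ for $M$ and $A$ in $\cK$.
\end{proposition}

\begin{proof}
Suppose that there is one. We claim that its $n$-th stage is dual to a map $g_n \co E_n \to P_n$ of countable connected spaces, the map $E_n \to *$, and a \emph{pullback} square
\begin{equation} \label{eq:action}
\begin{gathered}
\xymatrix@R=1.4pc{ E_n \times M \ar[r]^-{a_n} \ar[d]_{\pr_1} & E_n \ar[d]^{g_n} \\ E_n \ar[r]_{g_n} & P_n \rlap{.} }
\end{gathered}
\end{equation}
For $n=0$ we have $E_0 = M$, $P_0 = *$ and $a_0 = \mu$. The square is a pullback because translations in a connected H-space are equivalences.

Assume the claim for $n$. Then \eqref{eq:pullback} is dual to a pushout, so $g_{n+1}$ is the map between the pushouts of the rows of
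\[
\xymatrix@R=1.4pc{ E_n \ar[d]_{g_n} & E_n \times M \ar[l]_-{a_n} \ar[r]^-{\pr_2} \ar[d]^{\pr_1} & M \ar[d] \\ P_n & E_n \ar[l]^{g_n} \ar[r] & {*} \rlap{.} }
\]
These pushouts are countable and connected. Both squares are pullbacks, so the inclusion $g_n \to g_{n+1}$ is a pullback square by descent~\cite[Theorem~6.1.3.9]{HTT}. By \eqref{eq:compat}, the remaining maps of stage $n+1$ are non-zero, and hence dual to maps of spaces. Again by \eqref{eq:compat}, the restriction of the square \eqref{eq:action} for $n+1$ along $E_n \to E_{n+1}$ is the composite of the square for $n$ with $g_n \to g_{n+1}$. So the square for $n+1$ induces an equivalence of vertical fibres over some point of $E_{n+1}$. Since $E_{n+1}$ is connected, it is a pullback. This proves the claim.

It follows that $g_n$ has fibre $M$, with fibre inclusion $E_0 \to E_n$. This inclusion is null-homotopic for $n \geq 1$. Indeed, the pushout defining $E_1$ shows that the composite of $\mu$ with $E_0 \to E_1$ factors through $\pr_2$, and we may restrict to the unit in the second variable.

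We take cohomology with coefficients in $\FF_p$. The space $P_{n+1}$ is the mapping cone of $g_n$, so every $P_n$ is simply connected. Since $M$ has the cohomology of $S^5$, there is a Thom isomorphism $H^*(P_n) \cong \tilde H^{*+6}(P_{n+1})$, with Thom class $u_{n+1} \in H^6(P_{n+1})$. By induction, $H^*(P_n)$ is one-dimensional in degrees $0,6,\ldots,6n$ and zero in the other degrees.

The restriction of $u_{n+1}$ to $P_n$ is the Euler class $e_n$. For $n \geq 1$ it is non-zero, since otherwise the generator of $H^5(M)$ would extend over $E_n$. Hence $e_n$ is a non-zero multiple of $u_n$. The Thom isomorphism takes $e_n^n$ to $u_{n+1}^{n+1}$, and so $u_n^n \neq 0$ for $1 \leq n \leq p$, by induction.

Put $u = u_p$. The Adem relations for the Steenrod powers give
\[
(\mathcal{P}^1)^3 u = 6\, \mathcal{P}^3 u = 6 u^p \neq 0 .
\]
But $\mathcal{P}^1 u$ has degree $2p+4 \equiv 2 \pmod 6$, and is therefore zero. This is a contradiction.
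\end{proof}

On the other hand, symmetric powers show that $S^5_{(p)}$ behaves like a strict monoid for products of fewer than $p$ factors.

\begin{lemma} \label{lem:filtered}
For every prime $p$ there are countable Kan complexes $\Delta^0 = M_0^p \subseteq M_1^p \subseteq \cdots$ and strictly associative and unital multiplications $M_i^p \times M_j^p \to M_{i+j}^p$, compatible with the inclusions, such that $M_1^p \simeq S^5_{(p)}$ and $M_1^p \to M_j^p$ is an equivalence for $1 \leq j < p$.
\end{lemma}

\begin{proof}
Let $S$ be a countable simplicial set modelling $S^5_{(p)}$, with only one simplex in each of the degrees $0$ and $1$. Put $M_j^p = \mathrm{Ex}^\infty(S^j/\Sigma_j)$. The inclusions insert the base point, and the multiplications are induced by concatenation, using that $\mathrm{Ex}^\infty$ preserves finite products.

All these spaces are simply connected. So it suffices to show that $S \to S^j/\Sigma_j$ is a homology isomorphism over every prime field $\FF$, when $1 \leq j<p$. As in~\cite{Dold}, we use that $\FF[S^j/\Sigma_j]$ is the degreewise symmetric power of the simplicial vector space $\FF[S]$. If $\FF = \FF_\ell$ with $\ell \neq p$, then $\FF[S]$ is simplicially homotopy equivalent to the constant object $\FF$. Degreewise functors preserve simplicial homotopies, so both spaces are acyclic. If $\FF$ is $\FF_p$ or $\mathbb{Q}$, then taking $\Sigma_j$-coinvariants is exact. The homology of $S^j/\Sigma_j$ is then the $j$-th graded symmetric power of $H_*(S) = \FF\{1,x\}$. Since $x$ has odd degree, this has basis $1^j$ and $1^{j-1}x$, which are the images of $1$ and $x$.
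\end{proof}

\section{A model with non-standard natural numbers} \label{sec:nonstandard}

The goal of this section is a model of univalent type theory containing a strict monoid of the homotopy type of $S^5_{(p)}$, for a non-standard prime $p$. Ultrapowers were used to produce elementary $\infty$-toposes with non-standard natural numbers by Rasekh~\cite{Rasekh}. The idea of modelling type theory by homotopy-representable fibrations of simplicial presheaves appears in~\cite{Cherradi}, and related constructions are used in~\cite{Maruyama,Petrowitsch}. We give a direct construction, because we need judgemental computation rules for $\Nat$ and sums that are strict coproducts.

Fix inaccessible cardinals $\kappa_0 < \kappa_1 < \cdots < \kappa$, and from now on restrict $\cK$ to functors with $\kappa$-small values. We take $\cK$ to be the coherent nerve of a small simplicial category $\bK$ of injectively fibrant simplicial functors from pointed countable Kan complexes to $\kappa$-small simplicial sets, containing one from each isomorphism class \cite[Proposition~4.2.4.4]{HTT}. Constant functors at Kan complexes are injectively fibrant, because forming constant functors is right adjoint to evaluation at the point. Finite coproducts and summands of fibrant objects are fibrant, because weak equivalences induce bijections on decompositions into summands.

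Fix a non-principal ultrafilter on the infinite set of primes $p \equiv 5 \pmod 6$. Let $\bC$ be the ultrapower of $\bK$. Its objects are classes of families $(X_p)$, and its mapping spaces are the degreewise ultraproducts of the $\bK(X_p,Y_p)$. The simplicial categories defining the coherent nerve are finitely presented, so the nerve $\cC$ of $\bC$ is the degreewise ultrapower of the quasi-category $\cK$. We regard objects of $\cK$ as constant families, and write $N$ for the object given by the set of natural numbers, with its structure map $[0,S] \co 1+N \to N$.

\begin{lemma} \label{lem:los} \leavevmode
\begin{enumerate}
\item Every finite diagram in $\cC$ is represented by a family of diagrams in $\cK$. A map is an equivalence if and only if almost all of its components are.
\item $\cC$ is locally Cartesian closed, with finite limits and dependent products computed componentwise.
\item There are univalent maps $\varpi_0, \varpi_1, \ldots$ in $\cC$. The class of pullbacks of $\varpi_i$ is closed under composition, dependent products and diagonals, and contains $(X_p) \to 1$ whenever each $X_p$ has countable homotopy types as values. Both $\varpi_i$ and the map from its codomain to $1$ are pullbacks of $\varpi_{i+1}$.
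\item Given $D \to \Gamma \times N$ and a map $\Gamma + D \to D$ over $\Gamma \times [0,S]$, there is a section commuting with these structure maps up to fibrewise homotopy.
\item Every object of $\cC$ is initial or has a global element.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \L o\'s's theorem. For (2), mapping spaces in slices of $\cC$ are ultraproducts of mapping spaces in slices of $\cK$, and ultraproducts preserve homotopy equivalences of Kan complexes. By (1) and (2), it suffices to prove the other parts in $\cK$; recall that univalence is expressible by finite limits and dependent products~\cite{GK}. For (3), take the classifier of maps with objectwise $\kappa_i$-small fibres \cite[Section~6.1.6]{HTT}. Part (4) holds because $N$ is a coproduct of terminal objects in $\cK$. For (5), the point is a zero object of the indexing category. So $X(*)$ is the space of global elements of $X$, and it receives a map from every value of $X$.
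\end{proof}

Let $\cE$ be the category of simplicially enriched presheaves on $\bC$ which take finite coproducts to products, up to isomorphism. It contains the representables $yX$.

\begin{lemma} \label{lem:sheaves}
The category $\cE$ is a Grothendieck topos. It has a cofibrantly generated, right proper, simplicial and Cartesian model structure, whose cofibrations are the monomorphisms, whose weak equivalences are objectwise, and whose fibrations are the injective fibrations of presheaves.
\end{lemma}

\begin{proof}
For a presheaf $X$, let $aX(\Gamma)$ be the filtered colimit of the products $\prod_i X(\Gamma_i)$, taken over the finite partitions of $\Gamma$ into non-initial summands $\Gamma_i$. A simplex of $\bC(\Delta,\Gamma)$ pulls a partition of $\Gamma$ back to one of $\Delta$, which depends only on its connected component. This makes $aX$ an enriched presheaf, and $a$ is an accessible reflection into $\cE$. The formula shows that $a$ preserves finite limits and objectwise weak equivalences. In particular, $\cE$ is a Grothendieck topos.

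Colimits in $\cE$ are obtained by applying $a$ to colimits of presheaves. Hence relative cell complexes built in $\cE$ from the images of trivial cofibrations are weak equivalences, and the injective model structure transfers to $\cE$. Cofibrations are monomorphisms, since $\cE$ is a topos. Conversely, a monomorphism $f$ of $\cE$ is isomorphic to $af$, and so is a cofibration. Right properness is inherited from presheaves, and the pushout-product axioms follow by applying $a$.
\end{proof}

Pullbacks, path objects and dependent products in $\cE$ are computed as in presheaves. On fibrations between fibrant objects they therefore present the corresponding operations in the $\infty$-category of presheaves on $\cC$. The Yoneda embedding of $\cC$ is fully faithful and preserves finite limits and dependent products. We call an object of $\cE$ \emph{tame} if it is fibrant and weakly equivalent to a representable, and we regard diagrams of tame objects as diagrams in $\cC$. We keep the letter $A$ for a tame object representing $A \in \cK$.

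\begin{lemma} \label{lem:monoid}
There is a monoid $M$ in $\cE$ whose underlying object is tame and represents the family $(S^5_{(p)})_p$.
\end{lemma}

\begin{proof}
Let $M_j \in \bC$ be the family $(M_j^p)_p$ of Lemma~\ref{lem:filtered}. The colimit of the sequence $yM_0 \to yM_1 \to \cdots$ is computed objectwise. It is a monoid, since $y$ and filtered colimits preserve finite products. For fixed $j \geq 1$, the map $M_1^p \to M_j^p$ is a homotopy equivalence for almost all $p$. Hence $yM_1 \to yM_j$ is a weak equivalence, and so is the map from $yM_1$ to the colimit. Since all objects of $\cE$ are cofibrant, monoids in $\cE$ carry a model structure whose fibrations and weak equivalences are created in $\cE$ \cite[Remark~3.4 and Theorem~4.1]{SS}. Let $M$ be a fibrant replacement of the colimit in this model structure.
\end{proof}

\begin{lemma} \label{lem:nat}
There is a tame object $\Nat$ with maps $\zero \co 1 \to \Nat$ and $\suc \co \Nat \to \Nat$, representing $(N,0,S)$, with the following property. Let $D \to \Gamma \times \Nat$ be a fibration with $\Gamma$ and $D$ tame, and let $z \co \Gamma \to D$ and $s \co D \to D$ lie over $\Gamma \times \zero$ and $\Gamma \times \suc$. Then there is a section $r$ satisfying the equations
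\[
r(\gamma,\zero) = z(\gamma), \qquad r(\gamma,\suc\, n) = s(r(\gamma,n)).
\]
\end{lemma}

\begin{proof}
By an \emph{algebra} we mean an object with a point $\zero$ and an endomorphism $\suc$. Let $N_1$ be the algebra freely generated by a map $\iota \co yN \to N_1$ and a homotopy
\[
H \co (1 + yN) \times \Delta^1 \to N_1
\]
from $\iota \circ [0,S]$ to $[\zero, \suc \circ \iota]$. As an object of $\cE$, it is obtained from $yN$ by attaching successively the cylinders $\suc^k \circ H$, for $k \geq 0$, each along its initial end. Hence $\iota$ is a trivial cofibration.

Apply the small object argument in algebras, attaching free algebras on the generating trivial cofibrations, to obtain an algebra map $N_1 \to \Nat$ with fibrant codomain. On underlying objects, each attachment is a pushout of a coproduct of trivial cofibrations. So $yN \to \Nat$ is a weak equivalence, and $H$ shows that it respects the structure maps up to homotopy. Moreover, $N_1 \to \Nat$ has the left lifting property, in algebras, with respect to algebra maps that are fibrations.

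Given $D$, $z$ and $s$, let $j \co D_0 \to D$ be the pullback of $\Gamma \times yN \to \Gamma \times \Nat$. Lift $H$ to a homotopy of maps $\Gamma + D_0 \to D$ ending at $[z,sj]$. Its initial end is a map $[z_0,s_0] \co \Gamma + D_0 \to D_0$ over $\Gamma \times [0,S]$. By Lemma~\ref{lem:los}(4), there is a section $f$ of $D_0$ and a fibrewise homotopy from $f \circ (\Gamma \times [0,S])$ to $[z_0,s_0f]$. Composing the two homotopies in the fibration $D \to \Gamma \times \Nat$, we obtain a homotopy over $H$ from $jf \circ (\Gamma \times [0,S])$ to $[z,sjf]$.

The fibration $\Pi_\Gamma D \to \Nat$ is an algebra map, with the structure induced by $z$ and $s$. By the universal property of $N_1$, the data just constructed define an algebra map $N_1 \to \Pi_\Gamma D$ over $\Nat$. This extends to an algebra section over $\Nat$, whose transpose is the required $r$.
\end{proof}

Given sufficiently large inaccessible cardinals $\lambda_0 < \lambda_1 < \cdots$, we call a fibration of $\cE$ an \emph{$i$-fibration} if it is relatively $\lambda_i$-compact and is a homotopy pullback of $y\varpi_i$. The next lemma is proved in Appendix~\ref{sec:universes}.

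\begin{lemma} \label{lem:universes}
For a suitable choice of the $\lambda_i$, with $\lambda_0$ arbitrarily large, there are $i$-fibrations $\El_i \to \U_i$ between tame objects, representing $\varpi_i$, with the following properties.
\begin{enumerate}
\item If $X \to L$ is an $i$-fibration and $K \to L$ is a monomorphism, then every pullback square from $X|_K \to K$ to $\El_i \to \U_i$ extends to a pullback square from $X \to L$.
\item The map $\U_i \to 1$ is an $(i+1)$-fibration, and $\El_i$ is the pullback of $\El_{i+1}$ along a monomorphism $\U_i \to \U_{i+1}$.
\end{enumerate}
\end{lemma}

We take $\lambda_0$ so large that the maps from $A$, $M$ and $\Nat$ to $1$ are $0$-fibrations. Let $\TT_k$ be the fragment of $\TT$ with the universes $\U_0, \ldots, \U_{k-1}$, where $k \geq 1$.

\begin{proposition} \label{prop:base}
There is a model $\BB_k$ of $\TT_k$ with category of contexts $\cE$, whose types over $\Gamma$ are the maps $\Gamma \to \U_k$. Its $\Id$-types are path objects, its empty type and sums are coproducts in slices of $\cE$, and it satisfies function extensionality and univalence.
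\end{proposition}

\begin{proof}
We use Voevodsky's construction of a model from a universe~\cite[Section~1]{KL}. The generic instances of $\Sigma$, $\Pi$ and of the path object for $\El_i$ are fibrations between tame objects, and are $i$-fibrations by Lemma~\ref{lem:los}(3). Every $i$-fibration is a pullback of $\El_i$, so $i$-fibrations are closed under these operations.

The objects $0 = y0$ and $1+1 = y(1+1)$ of $\cE$ are objectwise discrete, and maps between objectwise discrete presheaves are fibrations. So $0 \to 1$, $1+1 \to 1$ and the two inclusions $1 \to 1+1$ are $0$-fibrations. For $X$ and $X'$ over $\Gamma$, the coproduct $X+X'$ is the fibre product, over $\Gamma+\Gamma$, of the dependent products of $X$ and $X'$ along the two inclusions. Hence $i$-fibrations are closed under sums.

For each type former, the generic context for $\U_i$ is a subobject of that for $\U_{i+1}$. By Lemma~\ref{lem:universes}, we can therefore choose classifying squares for the generic instances by induction on $i$, each extending the one before. This is the usual way to obtain cumulativity~\cite{GSS}.

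The eliminators for $\Id$ and $\Nat$ are chosen once, in their generic contexts for $\U_k$, and obtained in all other cases by substitution. For $\Id$ we use that the inclusion of constant paths is a trivial cofibration. For $\Nat$ we use Lemma~\ref{lem:nat}, the generic context being tame. Function extensionality holds because dependent products preserve trivial fibrations. Univalence holds because the Yoneda embedding preserves the univalence of $\varpi_i$.
\end{proof}

\section{The weighted polynomial model} \label{sec:poly}

We now make $M$ into a monoid of endofunctions. When $M$ is trivial, the following construction is the polynomial model of von Glehn~\cite{vG}; see~\cite{CH} for an account of its split form.

We use the extensional internal language of $\cE$. A \emph{weighted map} $V \wto W$ is a map $V \to M \times W$. Weighted maps compose as in the Kleisli category of $M \times (-)$: if the first takes $v$ to $(m,w)$ and the second takes $w$ to $(m',x)$, the composite takes $v$ to $(mm',x)$. Composition is strictly associative and unital, and coproducts in $\cE$ are also coproducts for weighted maps.

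\begin{construction} \label{con:poly}
We define a category with families $\PP_k$. A context is an object $\Gamma$ of $\cE$, its \emph{shape}, with a family of objects $\Gamma^\sharp(\gamma)$ over it, its \emph{positions}. A substitution $(\Delta,\Delta^\sharp) \to (\Gamma,\Gamma^\sharp)$ is a map $f \co \Delta \to \Gamma$ with a family of weighted maps $\Gamma^\sharp(f\delta) \wto \Delta^\sharp(\delta)$.

A type over $(\Gamma,\Gamma^\sharp)$ is a pair of maps $B \co \Gamma \to \U_k$ and $B^\sharp \co \Gamma.B \to \U_k$, again called shape and positions. A term is a section $b$ of $B$, its shape, with a family of weighted maps $b^\sharp \co B^\sharp(\gamma,b\gamma) \wto \Gamma^\sharp(\gamma)$. Substitutions act on types through their shapes, and on terms by composition. The extended context has shape $\Gamma.B$ and positions $\Gamma^\sharp(\gamma) + B^\sharp(\gamma,b)$. Its universal property follows from that of the coproduct.
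\end{construction}

\begin{proposition} \label{prop:poly}
The category with families $\PP_k$ is a model of $\TT_k$.
\end{proposition}

\begin{proof}
We suppress the variable $\gamma$ and write $*$ for the element of a summand $1$. The type formers are as follows.
\[
\begin{array}{l|l|l}
\text{type} & \text{shape} & \text{positions} \\ \hline
0,\ 1,\ \Nat & 0,\ 1,\ \Nat & 0 \\
B + C & B + C & B^\sharp(b) \text{ or } C^\sharp(c), \text{ by cases} \\
\Sigma_B C & \Sigma_{b : B}\, C(b) & B^\sharp(b) + C^\sharp(b,c) \\
\Id_B(b,b') & \Id_B(b,b') & 0 \\
\U_i & \Sigma_{B : \U_i}(B \to \U_i) & 0
\end{array}
\]
An element of the shape of $\U_i$ decodes to the type with the given shape and positions. The shape of $\Pi_B C$ consists of the pairs $(f,\phi)$, where
\[
f : \Pi_{b:B}\,C(b), \qquad \phi : \Pi_{b:B}\big(C^\sharp(b,fb) \to M \times B^\sharp(b) + 1\big).
\]
Its positions at $(f,\phi)$ are the pairs $(b,v)$ with $\phi(b,v) = *$, this condition being coded by $0$ or $1$ by cases. All these formulas use only the operations on codes chosen in Proposition~\ref{prop:base}. So the universes are closed under them, compatibly with lifting and decoding.

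The rules for $0$, $1$, $+$ and $\Sigma$ follow from the universal properties in $\cE$. For $\Pi$, extensivity of $\cE$ gives a bijection between weighted maps $V \wto \Gamma^\sharp + W$ and pairs consisting of a map $\phi \co V \to M \times W + 1$ and a weighted map $\phi^{-1}(*) \wto \Gamma^\sharp$. It is natural with respect to weighted maps out of $\Gamma^\sharp$. Taking $V = C^\sharp(b,fb)$ and $W = B^\sharp(b)$, we obtain a natural bijection between terms of $C$ in the extended context and terms of $\Pi_B C$. This gives abstraction and application, with the $\beta$- and $\eta$-rules.

The constructors for $\Id$ and $\Nat$ are those of $\BB_k$, as these types have no positions. For the eliminators, it suffices to treat the generic instances. The data for an elimination, including its motive, are classified by a context $(\Delta,\Delta^\sharp)$ which is a telescope of types of $\PP_{k+1}$, formed using $\Pi$ and $\U_k$. In particular, $\Delta^\sharp \to \Delta$ is a fibration between tame objects.

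For $\Id$, let $C$ be the motive and $d$ the term given on reflexivity. Extend the shape of $d$ along the inclusion of constant paths to a section $J$ of $C$. Then
\[
C^\sharp(b,b',e,J(b,b',e)) \wto \Delta^\sharp + B^\sharp(b)
\]
is a fibration over the object of tuples $(\delta,b,b',e)$, and $d^\sharp$ is a section of it over the constant paths. Extend this section as well, and compose with the inclusion into the positions $\Delta^\sharp + B^\sharp(b) + B^\sharp(b') + 0$ of the context. The computation rule holds by construction.

For $\Nat$, let $C$ be the motive, $z$ the initial term and $s$ the step. Lemma~\ref{lem:nat} gives a shape $r$ satisfying the recursion equations. Let $D(n)$ be the object of weighted maps $C^\sharp(n,rn) \wto \Delta^\sharp$. We have $z^\sharp : D(\zero)$, and the step provides
\[
s^\sharp \co C^\sharp(\suc\, n, r(\suc\, n)) \wto \Delta^\sharp + C^\sharp(n,rn).
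\]
Apply Lemma~\ref{lem:nat} to $D$, with initial term $z^\sharp$ and step $\rho \mapsto [1,\rho] \circ s^\sharp$. The resulting section $r^\sharp$ makes $(r,r^\sharp)$ a term satisfying both computation rules.
\end{proof}

We record two consequences of the definitions.
\begin{enumerate}
\item[(S1)] Taking shapes commutes with substitution, context extension, $\Sigma$-types, and the formation and constructors of $\Id$-types and of $\Nat$.
\item[(S2)] If $C$ has no positions, then $\Pi_B C$ has no positions. Its shape is then isomorphic to the dependent product of the shapes, compatibly with abstraction and application.
\end{enumerate}

\begin{lemma} \label{lem:end}
There are closed terms $Y : \U$ and $Q : (Y \to Y) \to \U$ in $\PP_k$ such that the shape of $\End(Y,Q)$, with the shape of its multiplication, is isomorphic to the monoid~$M$.
\end{lemma}

\begin{proof}
Let $Y$ have shape $1$ and positions $1$. The shape of $Y \to Y$ is isomorphic to $M+1$. In an application $f(x)$, an element $m$ of $M$ sends the position of the result to the position of $x$ with weight $m$, while $*$ sends it to a position of $f$. Hence the shape of composition is the multiplication of $M$, with $*$ as an absorbing element.

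Let $Q(f)$ have no positions, and let its shape be $1$ for $f$ in $M$ and $0$ for $f = *$. By (S2), the shape of $\Pi_g(Q(g) \to Q(f \circ g))$ is terminal for $f$ in $M$. It is initial for $f = *$, as we see by taking $g$ to be the unit of $M$. The claim follows by (S1).
\end{proof}

\section{Incompleteness} \label{sec:main}

We treat the two models together. In $\BB_k$, the shape of a type or term means the type or term itself, and we put $M' = M$. In $\PP_k$, we let $M'$ be the type $\End(Y,Q)$ of Lemma~\ref{lem:end}, and regard $A$ as a type with no positions.

\begin{proposition} \label{prop:notower}
In both $\BB_k$ and $\PP_k$, the shape of $\Pi_{n:\Nat}\Tow_n(M',A)$ is the initial object of $\cE$.
\end{proposition}

\begin{proof}
We first compare Definitions~\ref{def:next} and~\ref{def:oostage}. Let $W$ be the shape of $\Stage$, which is tame. Consider the generic stage, in the context $w : \Stage$. The shapes of $B$ and $X$ are fibrations over $W$. The shapes of the open terms $qb$, $qca$, $m \cdot x$ and $h(m,b)$ give maps $q \co B \to X$, $t \co A \to X$ and $X \to X^M$ over $W$, together with a homotopy defining $\sigma \co q \to \cst(X)$. This is a stage in the slice $\cC_{/W}$. By (S2), its pullback along the shape of $w_0$ is the initial stage.

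We claim that, over the shape of the context $(w : \Stage,\, d : \Ext(w))$, the stage given by $\nxt(w,d)$ is a successor of the stage given by $w$. The type $F(x)$ has no positions. By (S1), its shape is the mapping path fibration $\Sigma_x F(x) \to X$ of $t$. By (S2), the shape of $G(x)$ is $\Pi_{m:M}F(m \cdot x)$. The shape of transport is the identity on reflexivity, so by path induction it is homotopic to transport in $\BB_k$.

If we replace $t$ by its mapping path fibration, then both components of $\cst(t)$ become fibrations. Their pullbacks along the components of $\sigma$ are $\Sigma_b F(qb)$ and $\Sigma_x G(x)$, and the induced map between these is transport along $h$. This map is $q'$, so we have the pullback square~\eqref{eq:pullback}, with $\pi$ given by the first projections. These projections commute strictly with $q$, $c$ and the action. Moreover, $\TT$ proves that the first projection takes $h'(m,(b,u))$ to $h(m,b)$, and the shape of this proof completes the homotopies~\eqref{eq:compat}. The claim follows.

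Now suppose that the shape of $\Pi_n\Tow_n(M',A)$ has a global element. Let $\nu$ be a global element of $\Nat$ representing the family $(p)_p$. Using the shape of application, we obtain a global element of the shape of $\Tow_\nu(M',A)$. Let $L \to \Nat$ be the shape of the family $i<\nu$. Using the shapes of the projections and of application, we then obtain:
\begin{itemize}
\item a map $w \co \Nat \to W$ and a path from $w(0)$ to $w_0$;
\item over $L$, a section $d$ of the shape of $\Ext(w(i))$ and a homotopy from $\nxt(w(i),d)$ to $w(i+1)$.
\end{itemize}
Homotopic maps to $W$ give equivalent stages. Thus in $\cC$ we have a stage $\mathbf{s}$ over $N$ such that $0^*\mathbf{s}$ is equivalent to the initial stage, and such that $S^*\mathbf{s}$ is a successor of $\mathbf{s}$ after pullback to $L$. In addition, the multiplication on $M$ has a two-sided unit.

These data form a finite diagram in $\cC$, in which finitely many cones are required to exhibit finite limits or exponentials. By Lemma~\ref{lem:los}, its component in $\cK$ has the same properties for almost all $p$. The shape of addition satisfies the recursion equations, so almost all of its components are ordinary addition. Hence, for almost all $p$, the image of $L_p \to N$ is $\{0,\ldots,p-1\}$. For such a prime, the fibres of $\mathbf{s}_p$ over $0,\ldots,p$ form a tower of length $p$ for an H-space structure on $S^5_{(p)}$. This contradicts Proposition~\ref{prop:obstruction}.

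So the shape in question is a tame object with no global element. By Lemma~\ref{lem:los}(5), it is weakly equivalent to $y0$. Its value at every non-initial object of $\bC$ is therefore empty, which means that it is initial in $\cE$.
\end{proof}

We can now state our main theorem.

\begin{theorem}[Incompleteness] \label{thm:main}
The closed type $\Theta = \Pi_{n:\Nat}\,\Theta(n)$ of Definition~\ref{def:theta} has the following properties.
\begin{enumerate}
\item For every numeral $n$, the type $\Theta(n)$ is inhabited in $\TT_1$.
\item The type $\Theta$ is inhabited in every wfs-model.
\item The extension of $\TT$ by an axiom of type $\Theta \to 0$ is consistent. In particular, $\Theta$ is not inhabited in $\TT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Proposition~\ref{prop:valid}, applied in the context $(Y,Q,A)$. For (3), a derivation of a contradiction would take place in some $\TT_k$. In $\PP_k$, the shape of $\Theta$ maps to that of $\Pi_n\Tow_n(M',A)$, so it is initial by Proposition~\ref{prop:notower}. Hence there is a term of $0$ in the context $\theta : \Theta$, and $\PP_k$ validates the axiom. But $0$ has no closed term in $\PP_k$, since $y0$ has no global element.
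\end{proof}

\begin{theorem} \label{thm:univalent}
Extend $\TT$ by function extensionality, univalence for all universes, a type $M : \U$ with a binary operation satisfying $(xy)z \equiv x(yz)$, and an axiom of type
\[
\big(\Pi_{A:\U}\,\Pi_{n:\Nat}\,\Tow_n(M,A)\big) \to 0 .
\]
The resulting theory is consistent, but every wfs-model of it has a closed term of the empty type.
\end{theorem}

\begin{proof}
Each fragment with finitely many universes is interpreted in some $\BB_k$, by Lemma~\ref{lem:monoid} and Propositions~\ref{prop:base} and~\ref{prop:notower}. The second claim follows from Proposition~\ref{prop:valid}(2).
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} rules out any general representation theorem converse to the construction of~\cite{GL}. If $\PP_k$ admits a structure-preserving morphism to a wfs-model, then the empty type is inhabited in the latter. Similarly, no interpretation of the syntax of $\TT$ in a wfs-model reflects inhabitation. Imposing further conditions on the factorisation system cannot help, since it only shrinks the class of models.
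\end{remark}

\begin{remark}
Function extensionality fails in $\PP_k$, and Theorem~\ref{thm:univalent} uses a postulated judgemental equation. Our arguments therefore do not decide whether $\Theta$ follows from function extensionality or from univalence.
\end{remark}

\appendix

\section{Construction of the universes} \label{sec:universes}

We prove Lemma~\ref{lem:universes}. We use the main theorem of Gratzer, Shulman and Sterling~\cite{GSS}, which we recall. In a Grothendieck topos, for every sufficiently large inaccessible $\lambda$, call a map \emph{small} if it is relatively $\lambda$-compact. Small maps include the monomorphisms and are closed under pullback, composition and dependent product. There is a generic small map with the \emph{realignment} property: given a small map, a classifying square for its restriction to a subobject of the base extends to a classifying square for the whole map.

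We also use a standard description of trivial fibrations. A map $Y \to Z$ of $\cE$ has the right lifting property with respect to monomorphisms if and only if the inclusion of $Y$ into its partial map classifier $Y^+$ over $Z$ has a retraction over $Z$. We call such a retraction an \emph{extension structure}. Extension structures are stable under pullback. For a trivial fibration, an extension structure given over a subobject $Z' \subseteq Z$ extends over $Z$, by lifting against the monomorphism $Y \cup Y^+|_{Z'} \to Y^+$.

\begin{proof}[Proof of Lemma~\ref{lem:universes}]
We proceed by induction on $i$. Choose a fibration $T \to V$ between tame objects representing $\varpi_i$. Choose $\lambda_i$ so large that this map is small, as is $\U_{i-1} \to 1$ if $i>0$.

For maps $v \co \Gamma \to V$ and $e \co X \to v^*T$ over $\Gamma$, let $P(e) \to v^*T$ be the fibrewise mapping path object. Its fibre over $t$ consists of an element $x$ of $X$ and a path from $ex$ to $t$. If it is a trivial fibration, then $X \to \Gamma$ is a fibration, being a retract of $P(e) \to \Gamma$, and $e$ is a weak equivalence. Conversely, if $X \to \Gamma$ is a fibration and $e$ is a weak equivalence, then $P(e) \to v^*T$ is a trivial fibration.

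Using local Cartesian closure, let $\U_i$ be the object classifying tuples $(v,X,e,\varepsilon)$, where $v$ and $e$ are as above, $X$ is given by a code for a small map, and $\varepsilon$ is an extension structure on $P(e) \to v^*T$. Let $\El_i \to \U_i$ be the generic $X$. By the previous paragraph, it is an $i$-fibration.

We show that $\U_i \to V$ is a trivial fibration, by the glueing argument of~\cite{KL,CCHM}. Let $K \subseteq L$ be a subobject, $v \co L \to V$ a map, and $(X,e,\varepsilon)$ a tuple over $K$. Write $T_L$ and $T_K$ for the pullbacks of $T$. Let $\bar e \co \bar X \to T_L$ be the dependent product of $e$ along the monomorphism $T_K \to T_L$. It restricts to $e$ over $K$, and $\bar X \to L$ is small. A map $Z \to \bar X$ amounts to a map $Z \to T_L$ with a lift through $e$ over $Z_K = Z \times_L K$.

Consider a lifting problem for $P(\bar e) \to T_L$. It consists of a map $t \co Z \to T_L$ and, over a subobject $Z' \subseteq Z$, an element of $\bar X$ and a path from its image to $t$. Using $\varepsilon$, extend these data from $Z' \cap Z_K$ to an element $x \co Z_K \to X$ and a path from $ex$ to $t$. We now have a fibrewise path ending at $t$ over $Z' \cup Z_K$. Since $T_L \to L$ is a fibration, it extends to a fibrewise path ending at $t$ over $Z$. Its starting point, together with $x$, is a map $Z \to \bar X$, and this solves the lifting problem.

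Thus $P(\bar e) \to T_L$ is a trivial fibration, and $\varepsilon$ extends over $L$. The code for $X$ extends to one for $\bar X$ by realignment. Hence $\U_i \to V$ is a trivial fibration. It follows that $\U_i$ is tame and that $\El_i \to \U_i$ represents $\varpi_i$.

For (1), suppose given an $i$-fibration $X \to L$ and a tuple $(v,X|_K,e,\varepsilon)$ over $K$. The homotopy pullback squares from $X \to L$ to $T \to V$ form a union of components of the simplicial set of all commutative squares. This is a contractible Kan complex, since a univalent map is terminal among its pullbacks~\cite[Proposition~3.8]{GK}. The same holds for $X|_K \to K$, and restriction from $L$ to $K$ is a Kan fibration. So $(v,e)$ extends to a homotopy pullback square over $L$. The structure $\varepsilon$ and the code for $X$ then extend as before.

For (2), the maps $\U_{i-1} \to 1$ and $\El_{i-1} \to \U_{i-1}$ are $i$-fibrations by Lemma~\ref{lem:los}(3). By (1), the second is classified by a map $\U_{i-1} \to \U_i$. To make this map monic, replace $\U_i$ by its product with the partial map classifier of $\U_{i-1}$. The new factor is trivially fibrant, so all the properties established above are preserved.
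\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams. The sphere, considered as an H-space mod $p$. \emph{Quart. J. Math.} 12 (1961).

\bibitem{Altenkirch} T.~Altenkirch. Any colour you like, as long as it's UIP: semi-simplicial types from weakenings and thinnings. arXiv:2610.29585, 2026.

\bibitem{ACK} T.~Altenkirch, P.~Capriotti and N.~Kraus. Extending homotopy type theory with strict equality. In \emph{CSL 2016}. arXiv:1604.03799.

\bibitem{ACKS} D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler. Two-level type theory and applications. \emph{Math. Structures Comput. Sci.} 33 (2023).

\bibitem{AK} P.~Arndt and K.~Kapulkin. Homotopy-theoretic models of type theory. In \emph{TLCA 2011}. arXiv:1208.5683.

\bibitem{Awodey} S.~Awodey. Type theory and homotopy. arXiv:1010.1810, 2010.

\bibitem{AW} S.~Awodey and M.~A. Warren. Homotopy theoretic models of identity types. \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009).

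\bibitem{CH} E.~Cavallo and J.~H\"ofer. Univalence without function extensionality. In \emph{MFPS 2026}. arXiv:2605.00812.

\bibitem{Cherradi} E.~M. Cherradi. Interpreting type theory in a quasicategory: a Yoneda approach. Preprint, 2022.

\bibitem{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg. Cubical type theory: a constructive interpretation of the univalence axiom. In \emph{TYPES 2015}.

\bibitem{Cayley} \emph{Coherence from Cayley: a solution to the coherence problem in homotopy type theory (plus one axiom)}. arXiv:2612.38271, 2026.

\bibitem{Dold} A.~Dold. Homology of symmetric products and other functors of complexes. \emph{Ann. of Math.} 68 (1958).

\bibitem{DL} A.~Dold and R.~Lashof. Principal quasifibrations and fibre homotopy equivalence of bundles. \emph{Illinois J. Math.} 3 (1959).

\bibitem{GG} N.~Gambino and R.~Garner. The identity type weak factorisation system. \emph{Theoret. Comput. Sci.} 409 (2008).

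\bibitem{GL} N.~Gambino and M.~F. Larrea. Models of Martin-L\"of type theory from algebraic weak factorisation systems. \emph{J. Symb. Log.} 88 (2023). arXiv:1906.01491.

\bibitem{GK} D.~Gepner and J.~Kock. Univalence in locally cartesian closed $\infty$-categories. \emph{Forum Math.} 29 (2017).

\bibitem{vG} T.~von Glehn. \emph{Polynomials and models of type theory}. PhD thesis, University of Cambridge, 2015.

\bibitem{GSS} D.~Gratzer, M.~Shulman and J.~Sterling. Strict universes for Grothendieck topoi. arXiv:2202.12012, 2022.

\bibitem{KL} K.~Kapulkin and P.~L. Lumsdaine. The simplicial model of Univalent Foundations (after Voevodsky). \emph{J. Eur. Math. Soc.} 23 (2021).

\bibitem{LW} P.~L. Lumsdaine and M.~A. Warren. The local universes model: an overlooked coherence construction for dependent type theories. \emph{ACM Trans. Comput. Log.} 16 (2015).

\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

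\bibitem{Maruyama} Y.~Maruyama. Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624, 2026.

\bibitem{Petrowitsch} M.~Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708, 2026.

\bibitem{Rasekh} N.~Rasekh. Filter quotients and non-presentable $(\infty,1)$-toposes. \emph{J. Pure Appl. Algebra} 225 (2021).

\bibitem{SS} S.~Schwede and B.~Shipley. Algebras and modules in monoidal model categories. \emph{Proc. London Math. Soc.} 80 (2000).

\bibitem{Stasheff} J.~D. Stasheff. Homotopy associativity of H-spaces, I. \emph{Trans. Amer. Math. Soc.} 108 (1963).

\end{thebibliography}

\end{document}
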